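\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sk}{\mathbb{A}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Code}{C_{\mathbf{A}}(2t,m)}
\newcommand{\Var}{\mathbf{Det_A}(2t,m)}

\begin{document}

\title[The Minimum Distance of Skew Determinantal Codes]{A Short Proof of the Minimum Distance Formula for Skew Determinantal Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beelen and Singh determined, in odd characteristic, the minimum distance of the linear codes defined by skew-symmetric matrices of bounded rank. We give a short proof of their theorem that is valid over every finite field. It rests on the observation that a linear form has at least the weight of each of its terms. The same argument gives the recursion for the weights and the codewords of minimum weight.
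\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q$ is a prime power and $\Fq$ is the field of order $q$. A projective variety $V$ over $\Fq$ gives a linear code when one evaluates all linear forms at representatives of its rational points; see \cite{TVN}. The weight of a codeword is the number of these points lying off the corresponding hyperplane. To find the minimum distance is therefore to find a hyperplane section of $V$ with the most rational points.

This problem was solved for Grassmannians by Nogin \cite{N}. For varieties of rectangular matrices of bounded rank it was raised in \cite{BGH} and solved by Beelen and Ghorpade \cite{BG}. Beelen and Singh \cite{BS} adapted the method of \cite{BG} to the \emph{skew determinantal code} $\Code$, which comes from the $m\times m$ skew-symmetric matrices of rank at most $2t$. They found its minimum distance for odd $q$ \cite[Theorem 3.6]{BS} and left even $q$ open. Their proof brings a linear form into normal form and counts, in four cases, the matrices of each exact rank on which it is nonzero. These counts telescope when summed over the ranks, and the result is evaluated with the product formula for the number of skew-symmetric matrices of given rank. The weights can also be expressed, in any characteristic, through the character sums computed by Delsarte and Goethals \cite{DG}. That approach is used for symmetric matrices in \cite{BJS}.

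In this article we prove the theorem of Beelen and Singh, for all $q$, without normal forms, recursions, characters or the product formula. Fix the entries of a skew-symmetric matrix outside its $i$th row and column. The $i$th rows that make the rank \emph{at most} $2t$, if there are any, form a vector space. It follows that discarding the terms of a linear form that do not involve the index $i$ cannot increase its weight. Doing this twice leaves a single matrix entry, whose weight is found by one step of Gaussian elimination. The complete proof consists of Lemmas \ref{lem:border}, \ref{lem:entry}, \ref{lem:discard} and Theorem \ref{thm:main}. The two theorems after it recover the other results of \cite{BS} on the weights.

The ingredients have precedents. Deleting a row and a column is also the first step of the count in \cite{BS}, following the deletion of a row in \cite{BG}. There it is done for matrices of one exact rank, where the fibers need not be vector spaces. Lemma \ref{lem:entry} is the skew-symmetric analogue of \cite[Proposition 3.1]{BG}. Repeatedly discarding the terms that miss a block of variables is a known way to bound the bias of a multilinear form; see Lovett \cite[Lemma 2.1 and Claim 2.2]{L}. Our contribution is to notice that this device applies to the set of all matrices of rank at most $2t$, where it makes the count by ranks unnecessary.

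\section{Preliminaries: Skew-symmetric Matrices of Bounded Rank}

We mostly keep the notation of \cite{BS}. A square matrix $A$ over $\Fq$ is called \emph{skew-symmetric} if $A^T=-A$ and its diagonal is zero. Such a matrix has even rank \cite[Chapter XV, \S8]{Lang}, and $xAx^T=0$ for every row vector $x$. Write $\Sk_m$ for the space of skew-symmetric $m\times m$ matrices, and put
\[
\Sk(2t,m):=\{A\in\Sk_m : \rank A\le 2t\},\qquad N_a(2t,m):=|\Sk(2t,m)|.
\]
The number of matrices in $\Sk_m$ of rank exactly $2t$ is denoted by $n_a(2t,m)$. In particular $n_a(0,m)=N_a(0,m)=1$, also for $m=0$. The nonzero matrices in $\Sk(2t,m)$, taken up to scalars, are the rational points of the skew-symmetric determinantal variety $\Var\subseteq\PP(\Sk_m)$. Applying one permutation to both rows and columns preserves $\Sk(2t,m)$, so we are free to renumber the indices.

We need two facts from linear algebra.

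\begin{lemma}\label{lem:border}
Let $m\ge1$, $t\ge0$ and $B\in\Sk_{m-1}$. Let $U_B$ be the set of row vectors $u\in\Fq^{m-1}$ for which
\begin{equation}\label{eq:border}
A=\begin{bmatrix}0&u\\-u^T&B\end{bmatrix}
\end{equation}
has rank at most $2t$. Then $U_B$ is all of $\Fq^{m-1}$ if $\rank B<2t$, it is the row space of $B$ if $\rank B=2t$, and it is empty if $\rank B>2t$.
\end{lemma}

\begin{proof}
The first and last claims hold because $\rank B\le\rank A\le\rank B+2$ and $\rank B$ is even. If $u$ is outside the row space of $B$, then $\rank A>\rank B$. If $u=xB$, then $xBx^T=0$ gives
\[
A=\begin{bmatrix}x\\ I\end{bmatrix}B\begin{bmatrix}x^T& I\end{bmatrix},
\]
so $\rank A=\rank B$. This proves the middle claim.
\end{proof}

\begin{lemma}\label{lem:entry}
Let $2\le 2t\le m$ and $i<j$. The number of matrices $A\in\Sk(2t,m)$ with $a_{ij}\neq0$ is $(q-1)q^{2m-4}N_a(2t-2,m-2)$.
\end{lemma}

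\begin{proof}
We may assume $(i,j)=(1,2)$. Write
\[
A=\begin{bmatrix}0&a&x\\-a&0&y\\-x^T&-y^T&D\end{bmatrix},
\qquad a\ne0,\quad x,y\in\Fq^{m-2},\quad D\in\Sk_{m-2}.
\]
Clearing $-x^T$ and $-y^T$ with the first two rows shows that
\[
\rank A=2+\rank\bigl(D+a^{-1}(y^Tx-x^Ty)\bigr).
\]
There are $(q-1)q^{2m-4}$ triples $(a,x,y)$. For each of them, adding $a^{-1}(y^Tx-x^Ty)$ permutes $\Sk_{m-2}$, so exactly $N_a(2t-2,m-2)$ choices of $D$ give $\rank A\le 2t$.
\end{proof}

\section{The Minimum Distance of the Code $\Code$}

From now on $2\le 2t\le m$, and $q$ is arbitrary. The codewords of $\Code$ are obtained by evaluating the linear forms $f=\sum_{i<j}f_{ij}X_{ij}$ at one representative of each rational point of $\Var$. Put
\[
\W(f):=|\{A\in\Sk(2t,m) : f(A)\ne0\}|.
\]
Every projective point has $q-1$ representatives, so the codeword of $f$ has Hamming weight $\W(f)/(q-1)$. Let $f^{(i)}$ be the sum of those terms of $f$ whose variable has $i$ as one of its two indices.

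\begin{lemma}\label{lem:discard}
For every linear form $f$ and every index $i$ we have $\W(f)\ge\W(f^{(i)})$.
\end{lemma}

\begin{proof}
We may assume $i=1$. For $A$ as in \eqref{eq:border} we have
\[
f^{(1)}(A)=\ell(u),\qquad f(A)=\ell(u)+g(B),
\]
with $\ell$ and $g$ linear. Fix $B$ with $U_B\ne\emptyset$. By Lemma \ref{lem:border}, $U_B$ is a vector space. If $\ell$ vanishes on $U_B$, then $B$ contributes nothing to $\W(f^{(1)})$. Otherwise $\ell$ takes all values in $\Fq$ equally often on $U_B$, so $B$ contributes the same amount to $\W(f)$ as to $\W(f^{(1)})$. Summing over $B$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
The minimum distance of $\Code$ is attained by the codeword of $X_{12}$. It equals
\begin{align*}
d&=q^{2m-4}N_a(2t-2,m-2)\\
 &=(q^{m-2t}-1)q^{m+2t-4}\,n_a(2t-2,m-2)+q^{m-2}N_a(2t-2,m-1).
\end{align*}
\end{theorem}

\begin{proof}
Let $f\neq0$ and choose $i<j$ with $f_{ij}\ne0$. Then $(f^{(i)})^{(j)}=f_{ij}X_{ij}$. Using Lemma \ref{lem:discard} twice and then Lemma \ref{lem:entry}, we get
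\[
\W(f)\ \ge\ \W(f^{(i)})\ \ge\ \W(f_{ij}X_{ij})=(q-1)q^{2m-4}N_a(2t-2,m-2),
\]
with equality for $f=X_{12}$. This gives the first expression for $d$.

The second expression is the one in \cite{BS}. Lemma \ref{lem:border}, applied with $m-1$ and $t-1$ in place of $m$ and $t$, gives
\[
N_a(2t-2,m-1)=q^{m-2}N_a(2t-2,m-2)-(q^{m-2}-q^{2t-2})\,n_a(2t-2,m-2).
\]
Multiplying by $q^{m-2}$ shows that the two expressions agree.
\end{proof}

Since $d>0$, distinct forms give distinct codewords, and the code has dimension $\binom m2$.

\begin{remark}
For $t=1$ we get $d=q^{2m-4}$, Nogin's value \cite{N} for the Grassmannian of lines. For $t=\lfloor m/2\rfloor$ we have $N_a(2t-2,m-2)=q^{\binom{m-2}{2}}$ and get $d=q^{\binom m2-1}$, the minimum distance of the simplex code.

The argument also works for rectangular matrices of bounded rank. When all rows but one are fixed, the admissible choices for the remaining row form a vector space or the empty set, and likewise for columns. Keeping first the terms of one row and then those of one column, we see that a single entry has minimum weight. This was proved by a recursion in \cite[Section 3]{BG}.
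\end{remark}

The other weights are found by recording the loss in Lemma \ref{lem:discard}. For $0\le 2k\le n$ and $r\ge0$, put $\tau_k:=X_{12}+X_{34}+\dots+X_{2k-1\,2k}$, with $\tau_0=0$, and
\begin{align*}
\W_{2k}(2r,n)&:=|\{A\in\Sk_n:\rank A\le 2r,\ \tau_k(A)\ne0\}|,\\
\w_{2k}(2r,n)&:=|\{A\in\Sk_n:\rank A=2r,\ \tau_k(A)\ne0\}|.
\end{align*}
For odd $q$ these are the numbers so denoted in \cite{BS}. Theorem \ref{thm:main} says that $\W_2(2t,m)=(q-1)d$. By the \emph{rank} of a form $f$ we mean the rank of the matrix $F\in\Sk_m$ with entries $f_{ij}$ above the diagonal.

\begin{theorem}\label{thm:weights}
If $f$ has rank $2k>0$, then
\begin{equation}\label{eq:rec}
\W(f)=\W_{2k}(2t,m)=\W_2(2t,m)+q^{2t}\,\w_{2k-2}(2t,m-2).
\end{equation}
In particular, $\Code$ has at most $\lfloor m/2\rfloor$ nonzero weights.
\end{theorem}

\begin{proof}
The normal form of a skew-symmetric matrix \cite[Chapter XV, \S8]{Lang} provides an invertible matrix $L$, with rows $v_1,\dots,v_m$, such that
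\[
F=\sum_{s=1}^k\bigl(v_{2s-1}^Tv_{2s}-v_{2s}^Tv_{2s-1}\bigr).
\]
Since $\sum_{i<j}(x_iy_j-y_ix_j)a_{ij}=xAy^T$ for $A\in\Sk_m$, it follows that $f(A)=\tau_k(LAL^T)$. The map $A\mapsto LAL^T$ permutes $\Sk(2t,m)$, which proves the first equality.

Now take $f=\tau_k$ in the proof of Lemma \ref{lem:discard}, so that $f^{(1)}=X_{12}$ and $\ell(u)$ is the first coordinate of $u$. A matrix $B$ with $U_B\neq\emptyset$ contributes $|U_B|$ to $\W(f)-\W(f^{(1)})$ if $\ell$ vanishes on $U_B$ and $g(B)\ne0$, and it contributes zero otherwise. By Lemma \ref{lem:border}, $\ell$ vanishes on $U_B$ exactly when $B$ has rank $2t$ and its first column is zero. Such a $B$ is a matrix $D\in\Sk_{m-2}$ of rank $2t$ bordered by zeros, and then $|U_B|=q^{2t}$ and $g(B)=\tau_{k-1}(D)$. This proves the second equality.
\end{proof}

Equation \eqref{eq:rec} determines all weights recursively, because $\w_{2k}(2r,n)=\W_{2k}(2r,n)-\W_{2k}(2r-2,n)$ for $r\ge1$. To put it in the form given in \cite{BS}, sum $(1-1/q)|U_B|$ over those $B$ for which $\ell$ does not vanish on $U_B$:
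\begin{align*}
\W_2(2t,m)={}&(q-1)q^{m-2}N_a(2t-2,m-1)\\
&+(q-1)q^{2t-1}\bigl(n_a(2t,m-1)-n_a(2t,m-2)\bigr).
\end{align*}
With this substitution \eqref{eq:rec} is \cite[Corollary 3.5]{BS}, and taking differences in $t$ gives \cite[Theorem 3.4]{BS}.

If $2t>m-2$, the last term of \eqref{eq:rec} is zero and all nonzero codewords have the same weight. In the remaining cases we obtain the following, which contains \cite[Theorem 3.8]{BS}.

\begin{theorem}
Let $2\le 2t\le m-2$. The minimum weight codewords of $\Code$ are exactly those given by forms of rank $2$. There are $(q^m-1)(q^{m-1}-1)/(q^2-1)$ of them.
\end{theorem}

\begin{proof}
Let $4\le 2k\le m$. By \eqref{eq:rec}, the first claim follows once we find $D\in\Sk_{m-2}$ of rank $2t$ with $\tau_{k-1}(D)\ne0$. Put $E=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. For $t=1$ take the block diagonal matrix $D=E\oplus0$. For $t\ge2$ take
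\[
D=\begin{bmatrix}\lambda E&I_2\\-I_2&0\end{bmatrix}\oplus\underbrace{E\oplus\dots\oplus E}_{t-2}\oplus\,0 .
\]
This matrix has rank $2t$ for every $\lambda\in\Fq$, and $\tau_{k-1}(D)$ is $\lambda$ plus a constant. Hence some $\lambda$ makes $\tau_{k-1}(D)$ nonzero.

The matrices of rank $2$ in $\Sk_m$ are the matrices $x^Ty-y^Tx$ with $x,y$ linearly independent. Each two-dimensional subspace of $\Fq^m$ is the row space of exactly $q-1$ of them, and there are $\frac{(q^m-1)(q^{m-1}-1)}{(q^2-1)(q-1)}$ such subspaces. This gives the stated number.
\end{proof}

\end{document}
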